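\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ext}{\tau_\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\widetilde{\rho}}

\title{Unique quasi-stationary distribution under a stabilizing extinction:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Velleret's criterion for exponential convergence in total variation to a unique quasi-stationary distribution. The hypotheses and conclusions are unchanged, including those on the survival capacity and the $Q$-process. Over one long time step, the process satisfies a global Doeblin condition up to an additive error smaller than the spectral radius. A single bounded test function then shows that removing the rank-one Doeblin part strictly lowers the spectral radius, and the convergence is read from a generating function. The proof needs no coupling, no decomposition into excursions and no preliminary control of the conditioned laws.
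\end{abstract}

\section{Introduction}

\subsection{Presentation}

Consider a Markov process that may go extinct, and its law at time $t$ given survival up to $t$. Velleret \cite[Theorem 2.1]{V22} proved that this law converges exponentially fast to a unique \textbf{quasi-stationary distribution} (\textbf{QSD}) under three conditions: the process mixes locally, it cannot stay alive for long outside a core set $E$, and no point of $E$ survives much better than a reference measure $\zeta$. The process is not required to return quickly to $E$, since it may die instead, so the convergence need not be uniform in the initial law. The same conditions give a bounded eigenfunction, the \textbf{survival capacity}, and the ergodicity of the \textbf{$Q$-process}, which is the process conditioned to live forever.

Our purpose is to prove these results more simply. The argument has three parts.
\begin{enumerate}
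\item Stopping at the first entry into $E$ shows that the transition kernel $P$ over one long time step satisfies, at \emph{every} point $x$,
\[
\delta_xP\ \ge\ c\,\big(P\one(x)-\eps\big)_+\,\zeta ,
\]
where $\eps$ is smaller than the spectral radius of $P$.
\item Let $K$ be the kernel left after this lower bound is subtracted from $P$. Testing $K$ on a normalized resolvent of $P$ plus a constant shows that $K$ has a strictly smaller spectral radius than $P$.
\item Since $P-K$ has rank one, $\sum_n z^nP^n$ is explicit in terms of $K$. Its only singularity on its circle of convergence is a simple pole, which gives the exponential convergence.
\end{enumerate}
The third part is classical, and the simplification comes from the first two. The only tools are the strong Markov property, Neumann series and elementary complex analysis.

The setting is described in Subsections \ref{s:not}--\ref{s:space}. Section \ref{s:main} states the hypotheses and the theorems, and compares the proof with earlier ones. Section \ref{s:mix} records an elementary consequence of the mixing assumption, and Section \ref{s:proof} proves the theorems.

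\subsection{Elementary notations}\label{s:not}

For a measure $\mu$ and a function $f$ we write $\mu(f):=\int f\,d\mu$ and $\|\mu\|_{TV}:=\sup_B|\mu(B)|$. The symbol $\|\cdot\|$ denotes the supremum norm on bounded measurable complex functions, and also the associated operator norm. The rank-one operator $g\mapsto \mu(g)\,f$ is written $f\otimes\mu$. A bounded nonnegative kernel $N$ has norm $\|N\one\|$, so that its spectral radius is
\[
r(N)=\lim_{n\to\infty}\|N^n\one\|^{1/n}.
\]

\subsection{The absorbed process}

As in \cite{V22}, $(X_t)_{t\ge0}$ is a time-homogeneous c\`adl\`ag process on a Polish space $\cX\cup\{\partial\}$, which is strong Markov for a right-continuous and complete filtration $(\F_t)$. The state $\partial\notin\cX$ is absorbing, and $\ext$ is the time at which it is reached. Functions on $\cX$ are extended by $0$ at $\partial$. For $\mu$ in the set $\M_1(\cX)$ of probability measures on $\cX$, let
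\[
P_tf(x):=\E_x[f(X_t);\,t<\ext],\qquad \mu A_t:=\PR_\mu(X_t\in\cdot\mid t<\ext)=\frac{\mu P_t}{\mu P_t\one}.
\]
A QSD is a measure $\alpha\in\M_1(\cX)$ with $\alpha A_t=\alpha$ for all $t\geq 0$. The entry and exit times of a set $\cD$ are
\[
\tau_{\cD}:=\inf\{t\ge0;\,X_t\in\cD\},\qquad T_{\cD}:=\inf\{t\ge0;\,X_t\notin\cD\}.
\]

\subsection{The state space}\label{s:space}

\noindent\textbf{(A0) ``Exhaustion''.} \emph{$\cX$ is the union of closed sets $(\cD_\ell)_{\ell\ge1}$, each contained in the interior of the next.}

\medskip
For $\ell\ge1$ and $\xi\in(0,1)$, let $\M_{\ell,\xi}:=\{\mu\in\M_1(\cX);\ \mu(\cD_\ell)\ge\xi\}$. These sets cover $\M_1(\cX)$.

\section{Exponential convergence to the QSD}\label{s:main}

\subsection{Hypotheses}

The hypotheses are those of \cite{V22}. They involve a measure $\zeta\in\M_1(\cX)$, a closed set $E$ contained in some $\cD_\ell$, and a rate $\rho>0$.

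\medskip
\noindent\textbf{(A1) ``Mixing''.} \emph{For every $\ell\ge1$ there are $L\ge\ell$ and $c_\ell,t_\ell>0$ such that}
\[
\forall x\in\cD_\ell,\qquad \PR_x\big(X_{t_\ell}\in\cdot\,;\ t_\ell<\ext\wedge T_{\cD_L}\big)\ge c_\ell\,\zeta .
\]

\noindent\textbf{(A2) ``Escape''.}
\[
e_{\mathcal T}:=\sup_{x\in\cX}\E_x\big[\exp\big(\rho\,(\ext\wedge\tau_E)\big)\big]<\infty .
\]

\noindent\textbf{(A3) ``Comparison of survival''.}
\[
\limsup_{t\to\infty}\ \sup_{x\in E}\ \frac{\PR_x(t<\ext)}{\PR_\zeta(t<\ext)}<\infty .
\]

\noindent Assumption $\mathbf{(A)}$ means that (A0)--(A3) hold with $\rho>\rho_S$, where
\begin{equation}\label{rhoS}
\rho_S:=\sup\Big\{\theta\in\mathbb R;\ \sup_{\ell\ge1}\,\inf_{t>0}\,e^{\theta t}\,\PR_\zeta(t<\ext\wedge T_{\cD_\ell})=0\Big\}.
\end{equation}
Every $\theta<0$ belongs to this set, so $\rho_S\ge0$.

\subsection{Main theorems}

The following are Theorems 2.1--2.3 of \cite{V22}.

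\begin{theo}\label{t:qsd}
Under $\mathbf{(A)}$ there is a unique QSD $\alpha$. Moreover, there is $\gamma>0$ and, for all $\ell\ge1$ and $\xi\in(0,1)$, a constant $C(\ell,\xi)$ such that
\[
\forall t>0,\ \forall\mu\in\M_{\ell,\xi},\qquad \|\mu A_t-\alpha\|_{TV}\le C(\ell,\xi)\,e^{-\gamma t}.
\]
\end{theo}

The proof also gives the extinction rate $\lambda\ge0$, for which $\alpha P_t=e^{-\lambda t}\alpha$. Let $h_t:=e^{\lambda t}P_t\one$.

\begin{theo}\label{t:h}
Under $\mathbf{(A)}$ there is a bounded function $h$ with $\|h_t-h\|=O(e^{-\gamma t})$, for the same $\gamma$. It vanishes at $\partial$ and has a positive lower bound on each $\cD_\ell$. It satisfies $P_th=e^{-\lambda t}h$, lies in the domain of the generator $\mathcal L$ of $(P_t)$ for the supremum norm, and $\mathcal Lh=-\lambda h$.
\end{theo}

\begin{theo}\label{t:Q}
Under $\mathbf{(A)}$ the following hold.

\smallskip\noindent\textup{\textbf{(i) Existence of the $Q$-process.}} For $x\in\cX$ and $s\ge0$, the limits
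\[
\Q_x(\Lambda):=\lim_{t\to\infty}\PR_x(\Lambda\mid t<\ext),\qquad\Lambda\in\F_s,
\]
exist and define a probability measure. Under $(\Q_x)_{x\in\cX}$, the process $X$ is homogeneous, strong Markov and $\cX$-valued.

\smallskip\noindent\textup{\textbf{(ii) Transition kernel.}} Its semigroup is $Q_tf=e^{\lambda t}P_t(hf)/h$.

\smallskip\noindent\textup{\textbf{(iii) Exponential ergodicity.}} Its unique invariant distribution is $\beta:=h\,\alpha$. With the notations $\mu B[h]:=h\,\mu/\mu(h)$ and $\|\nu\|_{1/h}:=\|h^{-1}\nu\|_{TV}$,
\[
\forall t>0,\ \forall\mu\in\M_{\ell,\xi},\qquad \big\|(\mu B[h])\,Q_t-\beta\big\|_{1/h}\le C(\ell,\xi)\,e^{-\gamma t}.
\]
\end{theo}

\subsection{Remarks on the assumptions and the results}

\begin{rem}
From (A0) we use only that the sets $\cD_\ell$ increase to $\cX$. From (A1) we use only that $\delta_xP_{t_\ell}\ge c_\ell\,\zeta$ for $x\in\cD_\ell$, so the confinement to $\cD_L$ can be dropped there.
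\end{rem}

\begin{rem}
Theorem \ref{t:Q} defines $\Q_x$ consistently on each $\F_s$. As usual, a single measure on infinite trajectories is obtained by extension on the canonical path space, before completion. Some such convention is needed, also in \cite{V22}, because the event $\{\ext=\infty\}$ is $\PR_x$-null when $\lambda>0$.
\end{rem}

\subsection{Comparison with the literature}

\paragraph{General perspective}
Champagnat and Villemonais \cite{CV16} characterized the convergence that is uniform in the initial law by two conditions. Up to a shift of one time step, these are the case $\eps=0$ of our conditions (B1) and (B2) in Subsection \ref{s:step}. Proposition \ref{p:gap} thus says that the spectral gap persists when both conditions are relaxed by an additive error. For chains in discrete time and space, Ferrari, Kesten and Mart\'inez \cite{FKM96} had deduced $R$-positivity from hypotheses of the same type as $\mathbf{(A)}$.

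\paragraph{The earlier proofs}
The proof in \cite{V22} first shows that the conditioned laws eventually keep a fixed mass on a fixed set, by means of estimates on first entries, containment and last exits. It then extends (A3) to the whole space. Finally it builds a coupling whose weights depend on both the initial law and the time horizon, and checks by induction that the uncoupled remainders stay positive and localized. The function $h$ is constructed afterwards. Here the first and third stages disappear, the second is reduced to the one-step inequality (B2), and $\alpha$ and $h$ are obtained together as a residue.

The related criteria of \cite{CV23,BCGM22} are proved by passing to a time-inhomogeneous conservative evolution. One constructs time-dependent Lyapunov functions and minorizations for it, applies a contraction in the manner of Hairer and Mattingly \cite{HM11}, and then recovers the eigenelements; see also \cite{DHJ23}. To reach Theorem \ref{t:qsd} along this route, one must in addition derive the required Lyapunov conditions from $\mathbf{(A)}$. The spectral approaches of \cite{FRS21,Vi25} rely on strong Feller regularity or on domination by compact operators, and neither is among the hypotheses here. The operator norm estimate \eqref{main}, through which we pass, is itself known \cite{BCGM22,CV23,V23}.

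\paragraph{The approach}
Several ingredients are borrowed. Lemma \ref{l:mix} is a variant of the elementary estimates in \cite[Section 3]{V22}. Stopping at $\tau_E$ in order to globalize (A3) is the idea of \cite[Subsection 5.2]{V22}, where it is attributed to \cite{CV21}. Subtracting a rank-one minorant is Nummelin's splitting \cite{N84}. Step 2 of Subsection \ref{s:gap} is the generating-function proof of Kendall's renewal theorem \cite{K59}, written for operators. Such resolvent formulas are used in \cite{KM03}, and recently in \cite{CKO26} under a Doeblin-type minorization. For conservative chains, the remainder of the splitting is studied under drift conditions in \cite{HL24}. Normalized resolvents are standard approximate eigenfunctions in Perron--Frobenius theory, and a weight of the form ``function plus constant'' is the device of \cite{HM11}.

What we have not found in earlier work is the reduction of $\mathbf{(A)}$ to (B0)--(B2), together with the bound on the spectral radius of the remainder in Step 1 of Subsection \ref{s:gap}. The coupling and contraction methods keep two advantages that lie outside the statements above: they give a formula for $\gamma$, and they adapt to time-inhomogeneous processes. Our argument does neither.

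\section{An implication of (A1)}\label{s:mix}

From now on $\mathbf{(A)}$ holds, and we fix $\trho\in(\rho_S,\rho)$. In particular $\trho>0$.

\begin{lem}[``Mixing at all large times'']\label{l:mix}
There are $c_S\in(0,1]$ and $c_M,t_M>0$ such that
\begin{align}
\zeta P_t\one&\ge c_S\,e^{-\trho t} &&\text{for } t\ge0,\label{surv}\\
\delta_xP_t&\ge c_M\,e^{-\trho t}\,\zeta &&\text{for } x\in E,\ t\ge t_M.\label{mix}
\end{align}
\end{lem}

\begin{proof}
Since $\trho>\rho_S$, definition \eqref{rhoS} gives $\ell\ge1$ and $c_S\in(0,1]$ with $\zeta P_u(\cD_\ell)\ge c_Se^{-\trho u}$ for all $u\ge0$. This proves \eqref{surv}. Enlarge $\ell$ so that $E\subset\cD_\ell$. For $x\in E$ and $u\ge0$, two applications of (A1) give
\[
\delta_xP_{t_\ell+u+t_\ell}\ \ge\ c_\ell\,\zeta P_uP_{t_\ell}\ \ge\ c_\ell^2\;\zeta P_u(\cD_\ell)\;\zeta\ \ge\ c_\ell^2\,c_S\,e^{-\trho u}\,\zeta .
\]
Hence \eqref{mix} holds with $t_M:=2t_\ell$ and $c_M:=c_\ell^2c_S$.
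\end{proof}

\section{Proof of Theorems \ref{t:qsd}--\ref{t:Q}}\label{s:proof}

Subsection \ref{s:step} turns $\mathbf{(A)}$ into inequalities for a single kernel. Subsection \ref{s:gap} shows that they imply the convergence of its normalized powers. The three theorems are then deduced in turn.

\subsection{Estimates over one time step}\label{s:step}

\begin{lem}[``Doeblin condition up to an error'']\label{l:step}
There are $t_*,\eps,c,c_A>0$ such that $P:=P_{t_*}$ satisfies
\begin{align}
&\eps<r(P)\quad\text{and}\quad\eps<\zeta P\one,\tag{B0}\\
&\delta_xP\ge c\,\big(P\one(x)-\eps\big)_+\,\zeta&&\text{for all }x\in\cX,\tag{B1}\\
&\|P^{n+1}\one\|\le\eps\,\|P^n\one\|+c_A\,\zeta P^n\one&&\text{for all }n\ge0.\tag{B2}
\end{align}
\end{lem}

\begin{proof}
By (A3) for large $t$ and \eqref{surv} for bounded $t$, there is $c_A>0$ such that
\begin{equation}\label{comp}
\forall t\ge0,\qquad \sup_{y\in E}P_t\one(y)\le c_A\,\zeta P_t\one .
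\end{equation}
Since $\rho>\trho$, we can choose $s>0$ so large that, with $t_*:=s+t_M$,
\[
\eps:=e_{\mathcal T}\,e^{-\rho s}<c_S\,e^{-\trho t_*}.
\]
By \eqref{surv}, $\zeta P\one\ge c_Se^{-\trho t_*}$ and $r(P)\ge e^{-\trho t_*}$. This proves (B0).

For the other two bounds we distinguish whether $\tau_E\le s$ or not. On $\{\tau_E\le s\}$ we have $X_{\tau_E}\in E$, because $E$ is closed, the paths are right-continuous and $\partial$ is absorbing. For the complement, (A2) and Markov's inequality give
\begin{equation}\label{esc}
\forall x\in\cX,\qquad \PR_x(s<\tau_E,\ t_*<\ext)\le\eps .
\end{equation}

In particular $\PR_x(\tau_E\le s)\ge(P\one(x)-\eps)_+$. On $\{\tau_E\le s\}$, the remaining time $t_*-\tau_E$ lies in $[t_M,t_*]$. The strong Markov property and \eqref{mix} therefore give
\[
\delta_xP\ge\PR_x(\tau_E\le s)\;c_M\,e^{-\trho t_*}\,\zeta ,
\]
which proves (B1) with $c:=c_Me^{-\trho t_*}$.

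Finally, split $P^{n+1}\one(x)=\PR_x\big((n+1)t_*<\ext\big)$ in the same way. The event $\{s<\tau_E\}$ contributes at most $\eps\|P^n\one\|$, by \eqref{esc} and the Markov property at $t_*$. On $\{\tau_E\le s\}$, the process has to survive for a time at least $nt_*$ after $\tau_E$. By the strong Markov property and \eqref{comp}, this event contributes at most $c_A\,\zeta P^n\one$. This proves (B2).
\end{proof}

\subsection{The spectral gap}\label{s:gap}

\begin{prop}\label{p:gap}
Let $P$ be a bounded nonnegative kernel on a measurable space. Assume that \textup{(B0)--(B2)} hold for a probability measure $\zeta$ and constants $\eps,c,c_A>0$. Then there are a bounded function $h\ge0$ with $\zeta(h)>0$, a probability measure $\alpha$, and constants $C>0$ and $R>1$ such that
\[
\forall n\ge0,\qquad \big\|r(P)^{-n}P^n-h\otimes\alpha\big\|\le C\,R^{-n}.
\]
\end{prop}

\begin{proof}
Dividing $P$, $\eps$ and $c_A$ by $r(P)$ preserves (B0)--(B2), so we assume that $r(P)=1$ and $\eps<1$. Let
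\[
\psi:=c\,(P\one-\eps)_+,\qquad K:=P-\psi\otimes\zeta .
\]
The kernel $K$ is nonnegative by (B1), and $\zeta(\psi)>0$ by (B0). By the definition of $\psi$,
\begin{equation}\label{K1}
c\,K\one\le c\,P\one\le c\,\eps+\psi .
\end{equation}

\medskip\noindent\textbf{Step 1: $r(K)<1$.}
Fix $z\in(0,1)$. The sum $m:=\sum_{n\ge0}z^n\|P^n\one\|$ is finite, and the function $g:=\sum_{n\ge0}z^nP^n\one$ satisfies $1\le g\le m$ and $zPg\le g$. Multiplying (B2) by $z^{n+1}$ and summing over $n$ gives
\[
m\le1+\eps\,m+c_A\,\zeta(g)\le\eps\,m+(1+c_A)\,\zeta(g).
\]
Hence $w:=g/\zeta(g)$ satisfies
\[
\zeta(w)=1,\qquad zPw\le w,\qquad 0\le w\le b:=\frac{1+c_A}{1-\eps}.
\]
We test $K$ on $w+c$. Since $Kw=Pw-\psi$, the term $\psi$ in \eqref{K1} cancels:
\[
zK(w+c)\ \le\ z\,(Pw-\psi+c\,\eps+\psi)\ \le\ w+c\,\eps\ \le\ q\,(w+c),\qquad q:=\frac{b+c\,\eps}{b+c}<1 .
\]
As $c\le w+c\le b+c$, iteration gives $c\,\|K^n\one\|\le(b+c)(q/z)^n$, so $r(K)\le q/z$. The constant $q$ does not depend on $z$. Letting $z\uparrow1$ yields $r(K)\le q$.

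\medskip\noindent\textbf{Step 2: a simple pole.}
Let now $z$ be complex, and set
\[
G(z):=\sum_{n\ge0}z^nP^n,\qquad H(z):=\sum_{n\ge0}z^nK^n,\qquad p(z):=z\,\zeta\big(H(z)\psi\big)=\sum_{n\ge1}p_nz^n .
\]
Here $p_n=\zeta K^{n-1}\psi\ge0$ and $p_1=\zeta(\psi)>0$. The series $G$ has radius of convergence $1$ in operator norm, whereas $H$ and $p$ are holomorphic for $|z|<1/q$ by Step 1. For $|z|<1$, the resolvent identity $G-H=zH(P-K)G$ reads
\begin{equation}\label{res}
G=H+z\,(H\psi)\otimes(\zeta G),\qquad\text{whence}\qquad (1-p)\,\zeta G=\zeta H .
\end{equation}
For $z\in(0,1)$, both $\zeta G\one$ and $\zeta H\one$ are positive, so $p(z)<1$. Thus $\sum_np_n\le1$, and for $|z|\le1$,
\[
\operatorname{Re}\big(1-p(z)\big)\ge\sum_{n\ge1}p_n\big(1-\operatorname{Re}(z^n)\big)\ge p_1\,(1-\operatorname{Re}z).
\]
So $1-p$ has no zero in the closed unit disc, except possibly $z=1$. Its zeros being isolated, the same holds in the closed disc of some radius $R\in(1,1/q)$. By \eqref{res},
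\begin{equation}\label{G}
G(z)=H(z)+\frac{z}{1-p(z)}\,\big(H(z)\psi\big)\otimes\big(\zeta H(z)\big),\qquad |z|<1 .
\end{equation}
We must have $p(1)=1$. Otherwise \eqref{G} would extend $G$ holomorphically to $|z|<R$, although its radius of convergence is $1$. This zero of $1-p$ is simple, because $p'(1)\ge p_1>0$. Let
\[
\Pi:=\frac{1}{p'(1)}\,\big(H(1)\psi\big)\otimes\big(\zeta H(1)\big).
\]
By \eqref{G}, the function $G(z)-\Pi/(1-z)=\sum_nz^n(P^n-\Pi)$ extends holomorphically to a neighbourhood of $\{|z|\le R\}$. Cauchy's estimates give $\|P^n-\Pi\|\le CR^{-n}$.

Finally, $H(1)\psi\ge\psi$ is a bounded function and $\zeta H(1)\ge\zeta$ is a finite measure. Normalizing this measure, we get $\Pi=h\otimes\alpha$ with $h$ and $\alpha$ as required.
\end{proof}

\subsection{Back to continuous time: proof of Theorem \ref{t:qsd}}

Apply Proposition \ref{p:gap} to the kernel $P_{t_*}$ of Lemma \ref{l:step}. Define $\lambda\ge0$ by $r(P_{t_*})=e^{-\lambda t_*}$, and let $S:=e^{\lambda t_*}P_{t_*}$ and $\Pi:=h\otimes\alpha$. Then $\|S^n-\Pi\|\le CR^{-n}$.

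\medskip\noindent\textbf{Step 1: the unconditioned semigroup.}
As the limit of $S^n$, the operator $\Pi$ commutes with every $P_t$, that is,
\[
(P_th)\otimes\alpha=h\otimes(\alpha P_t).
\]
Applying both sides to $\one$ gives $P_th=a(t)\,h$ with $a(t):=\alpha P_t\one$. Since $h\not\equiv0$, it follows that $\alpha P_t=a(t)\,\alpha$. The function $a$ is nonincreasing and satisfies $a(t+u)=a(t)a(u)$. Also $a(t_*)=e^{-\lambda t_*}$, because $S\Pi=\Pi$. Hence $a(t)=e^{-\lambda t}$, and
\begin{equation}\label{eig}
P_th=e^{-\lambda t}h,\qquad \alpha P_t=e^{-\lambda t}\alpha,\qquad \alpha(h)=\lim_{n}\alpha S^n\one=1 .
\end{equation}
In particular $\alpha$ is a QSD. For $t=nt_*+u$ with $0\le u<t_*$, we have $e^{\lambda t}P_t-\Pi=e^{\lambda u}P_u(S^n-\Pi)$. With $\gamma:=(\log R)/t_*$ and $C_0:=CR\,e^{\lambda t_*}$, this gives
\begin{equation}\label{main}
\forall t\ge0,\qquad \big\|e^{\lambda t}P_t-h\otimes\alpha\big\|\le C_0\,e^{-\gamma t}.
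\end{equation}
By \eqref{eig} and (A1),
\begin{equation}\label{low}
h\ \ge\ P_{t_\ell}h\ \ge\ c_\ell\,\zeta(h)>0\qquad\text{on }\cD_\ell .
\end{equation}

\medskip\noindent\textbf{Step 2: conditioning.}
Let $\mu\in\M_{\ell,\xi}$ and $\nu:=e^{\lambda t}\mu P_t$. Then $\nu(h)=\mu(h)\ge\xi\,c_\ell\,\zeta(h)>0$, so $\mu A_t=\nu/\nu(\one)$ is well defined, and
\[
\mu(h)\,(\mu A_t-\alpha)=\big(\mu(h)-\nu(\one)\big)\,\mu A_t+\big(\nu-\mu(h)\,\alpha\big).
\]
By \eqref{main}, each of the two terms on the right has total variation norm at most $C_0e^{-\gamma t}$. Therefore
\[
\|\mu A_t-\alpha\|_{TV}\le\frac{2C_0}{\mu(h)}\,e^{-\gamma t}\le C(\ell,\xi)\,e^{-\gamma t},\qquad C(\ell,\xi):=\frac{2C_0}{\xi\,c_\ell\,\zeta(h)} .
\]
Any QSD $\mu$ belongs to some $\M_{\ell,\xi}$, so that $\mu=\mu A_t\to\alpha$. This proves uniqueness. \qed

\subsection{Proof of Theorem \ref{t:h}}

Applying \eqref{main} to $\one$ gives $\|h_t-h\|\le C_0e^{-\gamma t}$. The function $h$ is bounded and vanishes at $\partial$, as every $h_t$ does. Its lower bounds are \eqref{low}. By \eqref{eig}, $(P_th-h)/t=h\,(e^{-\lambda t}-1)/t$, which converges uniformly to $-\lambda h$ as $t\downarrow0$. \qed

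\subsection{Proof of Theorem \ref{t:Q}}

This is the usual $h$-transform argument, as in \cite{CV16,V22}.

\medskip\noindent\textbf{Step 1: points (i) and (ii).}
Fix $x\in\cX$ and let $M_s:=e^{\lambda s}h(X_s)/h(x)$. For $\Lambda\in\F_s$ and $t\ge s$, the Markov property and Theorem \ref{t:h} give
\[
\PR_x(\Lambda\mid t<\ext)=\frac{\E_x\big[e^{\lambda s}\,h_{t-s}(X_s);\,\Lambda\big]}{h_t(x)}\ \xrightarrow[t\to\infty]{}\ \E_x[M_s;\,\Lambda].
\]
Thus $\Q_x$ is a probability measure on $\F_s$, with a density $M_s$ that vanishes on $\{\ext\le s\}$.

If $\sigma\le s$ is a stopping time, the strong Markov property and \eqref{eig} give $\E_x[M_s\mid\F_\sigma]=M_\sigma$. So $\Q_x$ has density $M_\sigma$ on $\F_\sigma$ for every bounded stopping time $\sigma$. Set $Q_tf:=e^{\lambda t}P_t(hf)/h$. For $\Lambda\in\F_\sigma$ and $f$ bounded and measurable,
\[
\int_\Lambda f(X_{\sigma+t})\,d\Q_x=\E_x\big[M_{\sigma+t}\,f(X_{\sigma+t});\,\Lambda\big]=\E_x\big[M_\sigma\,Q_tf(X_\sigma);\,\Lambda\big]=\int_\Lambda Q_tf(X_\sigma)\,d\Q_x .
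\]
For an unbounded $\sigma$, apply this to $\sigma\wedge n$ and $\Lambda\cap\{\sigma\le n\}$, for every $n$. This is the strong Markov property, with semigroup $(Q_t)$.

\medskip\noindent\textbf{Step 2: point (iii).}
By (ii), for every $\mu\in\M_1(\cX)$,
\[
(\mu B[h])\,Q_t-\beta=h\cdot\Big(\frac{e^{\lambda t}\mu P_t}{\mu(h)}-\alpha\Big).
\]
For $\mu=\alpha$, this and \eqref{eig} show that $\beta$ is an invariant probability measure. For $\mu\in\M_{\ell,\xi}$, \eqref{main} gives
\[
\big\|(\mu B[h])\,Q_t-\beta\big\|_{1/h}\le\frac{C_0}{\mu(h)}\,e^{-\gamma t}\le C(\ell,\xi)\,e^{-\gamma t}.
\]
Lastly, \eqref{main} applied to $hf$ shows that $Q_tf(x)\to\beta(f)$ for every $x\in\cX$ and every bounded measurable $f$. By dominated convergence, any invariant distribution equals $\beta$. \qed

\end{document}
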